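\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\X{{\cal X}}

\begin{document}

\begin{center}
{\Large Simultaneous Forward and Backward Estimation\\[2mm] for Stationary Time Series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The conditional law of the next output of a stationary time series may be estimated from a sample growing into the future (forward estimation) or into the past (backward estimation). Morvai and Weiss gave a scheme for finite alphabets whose forward error vanishes almost surely when the conditional probabilities are continuous, and in Ces\`aro mean and in probability in general. They expected it to be backward consistent too. We show that it is not. We then prove that every scheme, on any standard Borel alphabet, can be modified so that it becomes almost surely backward consistent for all stationary time series and remains almost surely forward consistent wherever it was so before. For finite alphabets we obtain a single scheme which is backward consistent for all stationary time series, and forward consistent both for those with continuous conditional probabilities and for all functions of irreducible finite state Markov chains.
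\end{abstract}

\section{Introduction}

Cover \cite{Cover75} asked two questions about learning the law of the next output of a binary time series $\{X_n\}$ from one trajectory. They differ only in the direction in which the sample grows.

\smallskip\noindent
{\bf Problem 1 (backward estimation)} {\it Find functions $f_n$ such that, whatever the stationary ergodic law, almost surely
$$f_n(X_{-n},\dots,X_0)\to P(X_1=1|\dots,X_{-1},X_0).$$}

\noindent
{\bf Problem 2 (forward estimation)} {\it Find functions $f_n$ such that, whatever the stationary ergodic law, almost surely
$$f_n(X_0,\dots,X_n)-P(X_{n+1}=1|X_0,\dots,X_n)\to0.$$}

\noindent
Problem 1 has a solution, due to Ornstein \cite{Ornstein78}. Algoet \cite{Algoet92} and Morvai, Yakowitz and Gy\"orfi \cite{MYG96} gave solutions for general alphabets. Problem 2 has none, as Bailey \cite{Bailey76} showed. Ryabko \cite{Ryabko88} proved that functions of countable state Markov chains already defeat every scheme (see also \cite{GMY98}).

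Morvai and Weiss \cite{MW05} studied a scheme $g_n$ which averages the outputs that followed the earlier occurrences of the current block. They proved that its forward error tends to zero (A) almost surely if the conditional probability given the infinite past is continuous, and, for all stationary ergodic time series, (B) almost surely in Ces\`aro mean and (C) in probability. Any solution of Problem 1 has properties (B) and (C), so it is natural to ask for more.

\smallskip\noindent
{\bf Question 1} {\it Does $g_n$ solve Problem 1?}

\smallskip\noindent
The question is raised in \cite{MW05}, and in the survey \cite[Section 3]{MW07} its authors say that they expect a positive answer. We will show that the answer is negative. It is also noted in \cite{MW05} that the solutions of Problem 1 in \cite{Bailey76,Ornstein78,MYG96} are not known to have property (A). This leads to the next question.

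\smallskip\noindent
{\bf Question 2} {\it For which classes of time series is there a solution of Problem 1 whose forward error tends to zero almost surely on the class?}

\smallskip\noindent
Certainly some scheme must have vanishing forward error on the class. We will prove that this is also sufficient. Noguchi \cite{Noguchi15} characterized the classes that can be learned in the forward direction, in terms of countable families of conditioning rules. His theorem does not concern stationarity or backward estimation.

\smallskip\noindent
{\bf Question 3} {\it Can the class in {\rm (A)} be enlarged to contain all functions of irreducible finite state Markov chains?}

\smallskip\noindent
These hidden Markov time series need not have continuous conditional probabilities. Han, Jiang and Wu \cite{HJW24} showed that for fixed numbers of states and symbols their minimax expected Kullback--Leibler prediction risk is of order $(\log n)/n$. This rate is not summable and does not yield almost sure convergence. We will answer Question 3 positively, with no bound on the number of states and no assumption of positivity or identifiability. Thus the infinite state space in Ryabko's construction is essential.

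\section{Preliminaries and Main Results}

Let $\{X_n\}_{n=-\infty}^\infty$ be stationary, with values in a standard Borel space $\X$. Ergodicity is not assumed. Write $X_s^t=(X_s,\dots,X_t)$. Fix a bounded measurable function $g$ on $\X$, normalized so that $0\le g\le1$, and put
$$
Y_t=g(X_t),\qquad p_n=E(Y_{n+1}|X_0^n),\qquad G=E(Y_1|X_{-\infty}^0).
$$
A {\it scheme} $h$ is a sequence of measurable functions $h_n:\X^{n+1}\to[0,1]$. A {\it window} is a pair $(s,t)$ with $s\le t$, and we put $h(s,t)=h_{t-s}(X_s^t)$. The forward and backward estimates are abbreviated to
$$h_n=h(0,n),\qquad \tilde h_n=h(-n,0).$$

\noindent
{\sc Definition} Let $\X$ be finite. We call $G$ {\it continuous} if it has a version which is a continuous function of $X_{-\infty}^0$ in the product topology. We call $\{X_n\}$ {\it hidden Markov} if $X_n=\phi(H_n)$, where $\{H_n\}$ is a stationary irreducible Markov chain with finitely many states.

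\medskip
We recall the scheme of \cite{MW05}, for finite $\X$. Put $K_n=\max(1,\lfloor0.1\log_{|\X|}n\rfloor)$ and $J_n=\max(1,\lceil\sqrt n\rceil)$. An {\it occurrence} of the last $k$-block is an integer $1\le\tau\le n-k+1$ with $X_{n-k+1-\tau}^{n-\tau}=X_{n-k+1}^n$. Take the largest $1\le k\le K_n$ for which there are at least $J_n$ occurrences. Then $g_n$ is the mean of $Y_{n-\tau+1}$ over all these occurrences. If there is no such $k$, then $g_n=0$.

\medskip
We now describe how an arbitrary scheme $h$ is modified. Fix positive numbers $\rho_n\to0$. We use integers $0=N_0<N_1<\cdots$ and reference estimates $b_j(t)\in[0,1]$, where $b_j(t)$ is a function of $X_{t-N_j}^t$ and $b_0=0$. They will be chosen below. The window $(s,t)$ has {\it level} $j$ if $N_j\le t-s<N_{j+1}$. The idea is that $h$ may overrule $b_j$ only if enough capital is bet on its being right.

A {\it test} is a pair $(\epsilon,\eta)$ with $\epsilon\in\{1/2,1/4,\dots\}$ and $\eta=\pm1$. A window $(s,t)$ of level $j$ is a {\it claim} in this test if
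\begin{equation}\label{claim}
\epsilon<\eta\,(h(s,t)-b_j(t))\le2\epsilon\quad\mbox{and}\quad\epsilon\ge4\rho_{t-s}.
\end{equation}
A window is a claim in at most one test, and at each level only finitely many tests can have claims.

Fix a test, which we omit from the notation, and let $\chi(s,t)$ be the indicator of (\ref{claim}). Each starting time $s$ receives the capital $W(s,s)=\epsilon^{-3}$. For $(s,t)$ of level $j$ define, by induction on $t-s$,
\begin{eqnarray}
U(s,t)&=&\sum_{s'=s}^{t-N_j}W(s',t)\chi(s',t),\nonumber\\
\beta(s,t)&=&\min\{1,U(s,t)\}-\min\{1,U(s,t)-W(s,t)\chi(s,t)\},\nonumber\\
\xi_j(t)&=&\eta\,(Y_{t+1}-b_j(t))-\epsilon/2,\nonumber\\
W(s,t+1)&=&W(s,t)+\frac{\epsilon}{32}\,\beta(s,t)\,\xi_j(t).\label{capital}
\end{eqnarray}
The {\it stake} satisfies $0\le\beta\le\min\{1,W\chi\}$, and $|\xi_j|\le5/4$, so the capital stays positive. Each of $W(s,t)$, $U(s,t)$, $\beta(s,t)$ is a bounded function of $X_s^t$, and this function depends on $(s,t)$ only through $t-s$. The stakes of level $j$ placed at time $t$ telescope:
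\begin{equation}\label{total}
S_j(t):=\sum_{s:\,N_j\le t-s<N_{j+1}}\beta(s,t)=\min\{1,U(t-N_{j+1}+1,t)\}.
\end{equation}
A claim is {\it accepted} if $U(s,t)\ge1$ and {\it rejected} otherwise. Thus an accepted claim forces $S_j(t)=1$, while for a rejected claim $\beta(s,t)=W(s,t)<1$. The modified scheme is
\begin{equation}\label{deff}
f(s,t)=\begin{cases}b_j(t)&\mbox{if $(s,t)$ is a rejected claim of level $j$ in some test,}\\ h(s,t)&\mbox{otherwise.}\end{cases}
\end{equation}

It remains to choose $N_j$ and $b_j$. Let ${\cal P}_1,{\cal P}_2,\dots$ be a refining sequence of finite partitions which generates the Borel sets of $\X$. Let $j\ge1$ and suppose that $N_i$ and $b_i$ are known for $i<j$. Then everything at levels at most $j-2$ is defined. Let $Z_j(t)$ record the cells of ${\cal P}_j$ containing $X_{t-j+1},\dots,X_t$ and, if $j\ge2$, also
$$
Z_{j-1}(t),\qquad\lfloor2^jb_{j-2}(t)\rfloor,\qquad\lfloor2^jS_{j-2}(t)\rfloor\ \mbox{ for every test.}
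$$
This is a function of $X_{t-N_{j-1}}^t$ with a finite number $z_j$ of possible values. Choose $\ell_j\ge1$ with $z_j(1+\ln\ell_j)/\ell_j\le2^{-j}$, and put $N_j=N_{j-1}+\ell_j$. Let $a_{j,i}(t)$ be the mean of $Y_{u+1}$ over those $u$ with $t-i\le u<t$ and $Z_j(u)=Z_j(t)$, or zero if there are none. Finally, put
\begin{equation}\label{defb}
b_j(t)=\frac1{\ell_j}\sum_{i=0}^{\ell_j-1}a_{j,i}(t).
\end{equation}

\begin{theorem}\label{main}
For a finite alphabet there is a scheme $f$ such that the following hold for every stationary time series.

\noindent{\bf (A)} If $G$ is continuous, or if $\{X_n\}$ is hidden Markov, then
$$\lim_{n\to\infty}|f_n-E(g(X_{n+1})|X_0^n)|=0\quad\mbox{almost surely.}$$
{\bf (B)} $\frac1n\sum_{i=0}^{n-1}|f_i-p_i|\to0$ almost surely.

\smallskip\noindent{\bf (C)} $|f_n-p_n|\to0$ in probability.

\smallskip\noindent{\bf (D)} The backward estimates are consistent:
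$$\lim_{n\to\infty}f_n(X_{-n}^0)=E(g(X_1)|X_{-\infty}^0)\quad\mbox{almost surely.}$$
\end{theorem}

\begin{theorem}\label{transfer}
Let $\X$ be a standard Borel space, let $h$ be any scheme, and let $\rho_n>0$ tend to zero. For every stationary time series, the scheme $f$ in {\rm(\ref{deff})} satisfies {\rm(B)}, {\rm(C)} and {\rm(D)}, and the following hold almost surely.

\smallskip\noindent{\bf (E)} $\limsup_{n}|f_n-h_n|\le8\limsup_{n}|h_n-p_n|$. In particular, $f_n-p_n\to0$ whenever $h_n-p_n\to0$.

\smallskip\noindent{\bf (F)} If $|h_n-p_n|\le\rho_n$ for all large $n$, then $f_n=h_n$ for all large $n$.
\end{theorem}

\begin{theorem}\label{counter}
Let $\X=\{0,1\}$ and $g(x)=x$. For every $\delta>0$ there is a stationary ergodic time series for which the Morvai--Weiss scheme satisfies
$$
P\Big(G=\tfrac12\ \mbox{ and }\ \limsup_{n\to\infty}|g_n(X_{-n}^0)-G|=\tfrac12\Big)>1-\delta.
$$
\end{theorem}

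\noindent{\bf Remarks:}

\smallskip\noindent
By Theorem \ref{transfer}, the class in (A) can be replaced by any class on which almost sure forward estimation is possible at all. For binary time series there is no largest such class. Lemma \ref{merge} below allows us to add any countable set of laws, each contributing its own conditional expectations as a scheme, whereas by Bailey's theorem some law is always left out.

\medskip\noindent
Part (F) shows that the modification preserves every almost sure forward rate that is eventually below $\rho_n$, and $\rho_n$ may decrease as slowly as we please. The prescribed rate cannot be replaced by the mere assumption $h_n-p_n\to0$; see Lemma \ref{sharp} in the Appendix.

\medskip\noindent
For an example of a hidden Markov time series with discontinuous $G$, concatenate the words $0$ and $11$, chosen by fair coin tosses, and take the stationary version. Then $G$ is $1/2$ or $1$ according to the parity of the current run of ones.

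\medskip\noindent
The part of Theorem \ref{main} on continuous $G$ holds, with the same proof, for compact metric alphabets. We make no claim that our schemes are efficient, and they are less simple than $g_n$.

\section{Auxiliary Results}

\begin{lemma}\label{super}
Let $W_n$ be adapted to a filtration ${\cal F}_n$, with $W_0>0$ constant and $W_{n+1}=W_n(1+u_n)$, where $|u_n|\le1/2$. Put $c_n=E(u_n-2u_n^2|{\cal F}_n)$ and $\tau_N=\inf\{n\ge N:c_n<0\}$. Then
$$
E\sum_{N\le n<\tau_N}\frac{c_n}{W_n}\le E\frac1{W_N}<\infty.
$$
In particular, $\sum_nc_n/W_n$ converges almost surely on the event that $c_n\ge0$ for all large $n$.
\end{lemma}
{\sc Proof} We have $1/(1+u)\le1-u+2u^2$ for $|u|\le1/2$, and so $E(1/W_{n+1}|{\cal F}_n)\le(1-c_n)/W_n$. Hence $1/W_n+\sum_{N\le i<n}c_i/W_i$, $n\ge N$, is a supermartingale. Stop it at $\tau_N$, use monotone convergence, and note that $W_N\ge2^{-N}W_0$. This proves Lemma \ref{super}.

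\medskip
The averaging in (\ref{defb}) is the familiar device for turning a sequential predictor into an estimator, cf.\ \cite{MYA97,YB99,HJW24}. Its effect is as follows. Put $\pi_j=E(Y_1|Z_j(0))$.

\begin{lemma}\label{regret}
For $j\ge1$ we have $E(Y_1-b_j(0))^2\le E(Y_1-\pi_j)^2+2^{-j}$.
\end{lemma}
{\sc Proof} Let $y_1,\dots,y_r\in[0,1]$ have running means $\bar y_i$, with $\bar y_0=0$. By induction on $r$,
$$
\sum_{i=1}^r(y_i-\bar y_{i-1})^2=\sum_{i=1}^r(y_i-\bar y_r)^2+\sum_{i=1}^r\frac{(y_i-\bar y_{i-1})^2}{i}.
$$
The right side is at most $\sum_i(y_i-c)^2+1+\ln r$ for every $c$. For each value $z$ of $Z_j$, apply this to the $Y_{i+1}$ with $0\le i<\ell_j$ and $Z_j(i)=z$, taking $c=E(Y_1|Z_j(0)=z)$. Summing over $z$ and taking expectations gives
$$
\sum_{i=0}^{\ell_j-1}E(Y_{i+1}-a_{j,i}(i))^2\le\ell_jE(Y_1-\pi_j)^2+z_j(1+\ln\ell_j).
$$
By stationarity and convexity the left side is at least $\ell_jE(Y_1-b_j(0))^2$. This proves Lemma \ref{regret}.

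\medskip
The next lemma combines countably many schemes. That forward learnability survives countable unions is implicit in Noguchi's characterization \cite{Noguchi15}. We give a direct proof by the method of defensive forecasting of Vovk, Takemura and Shafer \cite{VTS05}.

\begin{lemma}\label{merge}
Given schemes $h^{(1)},h^{(2)},\dots$, there is a scheme $h$ such that, for every time series, almost surely
$$\limsup_n|h_n-p_n|\le2\inf_i\limsup_n|h^{(i)}_n-p_n|.$$
\end{lemma}
{\sc Proof} Let $\alpha=(i,\delta)$ range over the pairs with $\delta$ a positive rational, and choose $W_0^\alpha>0$ with sum one. Put $\psi_\delta(v)={\rm sign}(v)\max(|v|-\delta,0)$. The function
$$y\mapsto\sum_\alpha W_n^\alpha\,\psi_\delta(h_n^{(i)}-y)$$
is continuous, nonnegative at $0$ and nonpositive at $1$. Let $h_n$ be its least zero in $[0,1]$, and set
$$
\psi_n^\alpha=\psi_\delta(h_n^{(i)}-h_n),\qquad W_{n+1}^\alpha=W_n^\alpha\Big(1+\tfrac14\psi_n^\alpha\,(Y_{n+1}-h_n)\Big).
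$$
The sum of the weights remains one, so $W_n^\alpha\le1$.

If $|h_n^{(i)}-p_n|\le\delta$, then $\psi_n^\alpha(p_n-h_n)\ge(\psi_n^\alpha)^2$. In that case the quantity $c_n$ of Lemma \ref{super}, for the filtration generated by $X_0^n$, is at least $(\psi_n^\alpha)^2/8$. Therefore $\psi_n^\alpha\to0$ almost surely on the event $\limsup|h_n^{(i)}-p_n|<\delta$. On this event $\limsup|h_n-p_n|\le2\delta$, and Lemma \ref{merge} follows.

\section{Backward Consistency}

In this section $b_j$, $S_j$ and $\xi_j$ are evaluated at time $0$. The betting rule resembles the weighting of specialist experts in \cite{FSSW97}, with one expert for each starting time. The point of the proof is that, by stationarity, the expected gain of one expert over all times equals the expected gain of all experts at one time.

\medskip\noindent
{\sc Proof of Theorem \ref{transfer} (D).}
The $\sigma$-algebras generated by the $Z_j(0)$ increase to the one generated by $X_{-\infty}^0$. Hence $\pi_j\to G$ almost surely, and the numbers $e_j=E(Y_1-\pi_j)^2$ are nonincreasing. Each of $b_j$ and $S_j$ is within $2^{-j-2}$ of a function of $Z_{j+2}(0)$. Consequently
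\begin{equation}\label{orth}
|E[b_j(Y_1-\pi_{j+2})]|\le2^{-j-2},\qquad|E[S_j(Y_1-\pi_{j+2})]|\le2^{-j-2}.
\end{equation}
Put $D_j=\pi_{j+2}-b_j$. By the first inequality and Lemma \ref{regret}, for $j\ge1$,
$$
ED_j^2=E(Y_1-b_j)^2-e_{j+2}+2E[b_j(Y_1-\pi_{j+2})]\le e_j-e_{j+2}+2^{-j+1}.
$$
It follows that
\begin{equation}\label{summable}
\sum_jED_j^2<\infty,\qquad\mbox{and so}\qquad b_j\to G\ \mbox{ almost surely.}
\end{equation}

Fix a test. Stationarity gives $E[\beta(0,n)\xi_j(n)]=E[\beta(-n,0)\xi_j(0)]$. Thus, by (\ref{capital}) and (\ref{total}), for every $J$,
\begin{equation}\label{budget}
0<EW(0,N_{J+1})=\epsilon^{-3}+\frac\epsilon{32}\sum_{j=0}^JE[S_j\xi_j].
\end{equation}
Since $0\le S_j\le1$, we have $S_j|D_j|\le\epsilon S_j/4+D_j^2/\epsilon$. The second inequality in (\ref{orth}) therefore yields
$$
E[S_j\xi_j]\le2^{-j-2}+E[S_j|D_j|]-\frac\epsilon2ES_j\le2^{-j-2}+\frac1\epsilon ED_j^2-\frac\epsilon4ES_j.
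$$
Together with (\ref{summable}) and (\ref{budget}) this shows that $\sum_jES_j<\infty$. An accepted claim $(-n,0)$ of level $j$ forces $S_j=1$. Hence, almost surely, each test accepts only finitely many of the windows $(-n,0)$.

Let $\delta\in\{1/2,1/4,\dots\}$. For all large $n$ we have $4\rho_n\le\delta$, and none of the finitely many tests with $\epsilon\ge\delta$ accepts $(-n,0)$. Let $j$ be the level of this window. If $|\tilde h_n-b_j|>\delta$, then the window is a claim in one of these tests, so it is rejected and $\tilde f_n=b_j$. Otherwise $|\tilde f_n-b_j|\le\delta$ by (\ref{deff}). Since $\delta$ can be arbitrarily small, (\ref{summable}) gives $\tilde f_n\to G$, and (D) is proved.

\section{Time Average Performance and Weak Consistency}

{\sc Proof of Theorem \ref{transfer} (B) and (C).}
This is Bailey's argument \cite{Bailey76}. By (D) and martingale convergence, the variables $F_n=|\tilde f_n-E(Y_1|X_{-n}^0)|$ tend to zero almost surely. Shifting $F_n$ by $n$ time units gives $|f_n-p_n|$, so (C) follows from stationarity. Maker's theorem \cite{Maker40} states that if $F_n\to0$ almost surely and $\sup_n|F_n|$ is integrable, then the Ces\`aro means of these shifted variables tend to zero almost surely. This is (B).

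\section{Pointwise Consistency}

{\sc Proof of Theorem \ref{transfer} (E) and (F).}
Fix a test. We apply Lemma \ref{super} to $W_n=W(0,n)$ and the filtration generated by $X_0^n$. If $(0,n)$ has level $j$, then
$$
u_n=x_n\xi_j(n),\qquad\mbox{where}\quad x_n=\frac{\epsilon\,\beta(0,n)}{32\,W_n}\in\Big[0,\frac\epsilon{32}\Big].
$$
If $(0,n)$ is not a claim in this test, then $c_n=0$. Call a claim $(0,n)$ {\it accurate} if $|h_n-p_n|\le\epsilon/4$. For an accurate claim, (\ref{claim}) gives $E(\xi_j(n)|X_0^n)\ge\epsilon/4$. As $\xi_j^2\le2$, we obtain
$$c_n\ge x_n\epsilon/4-4x_n^2\ge x_n\epsilon/8\ge0.$$
If an accurate claim is rejected, then $x_n=\epsilon/32$ and $W_n<1$, so that
$$c_n/W_n\ge\epsilon^2/256.$$
By Lemma \ref{super}, the following holds almost surely:
\begin{quote}
$(*)$ a test with only finitely many inaccurate claims $(0,n)$ rejects only finitely many claims $(0,n)$.
\end{quote}

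Let $\Delta=\limsup|h_n-p_n|$ and $\delta>0$. There are finitely many tests with $\epsilon>4\Delta+\delta$, and $(*)$ applies to each of them. A rejection in any other test changes the estimate by at most $2\epsilon\le8\Delta+2\delta$. Letting $\delta\to0$ proves (E).

For (F), associate with each test the variable $R=256\,\epsilon^{-2}\sum_{n<\tau_0}c_n/W_n$. If all claims $(0,n)$ in the test are accurate, then $\tau_0=\infty$ and the number of rejections is at most $R$. Since $W_0=\epsilon^{-3}$, Lemma \ref{super} gives $ER\le256\,\epsilon$, which is summable over the tests. Thus, almost surely, $R<1$ for all but finitely many tests.

Now suppose that $|h_n-p_n|\le\rho_n$ for all large $n$. By the second condition in (\ref{claim}), all claims $(0,n)$ with large $n$ are accurate. Hence all but finitely many tests have no inaccurate claim and have $R<1$, and these tests reject no window $(0,n)$. Each remaining test rejects finitely many, by $(*)$. So $f_n=h_n$ for all large $n$, and the proof of Theorem \ref{transfer} is complete.

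\medskip
To treat hidden Markov time series we need a suitable countable family of schemes.

\begin{lemma}\label{hmm}
For finite $\X$ there are schemes $h^{(d,q,\ell)}$, indexed by triples of positive integers, such that for each hidden Markov time series one of them satisfies $h_n^{(d,q,\ell)}-p_n\to0$ almost surely.
\end{lemma}
{\sc Proof} Let $\Theta$ be the set of $\theta=(\mu,(A_x)_{x\in\X})$, where $\mu$ is a row vector of length $d$, the $A_x$ are $d\times d$ matrices, and all entries lie in $\{0\}\cup[1/q,1]$. For a word $w=w_1\cdots w_m$ put
$$Q_\theta(w)=\mu A_{w_1}\cdots A_{w_m}{\bf1}.$$
This is a homogeneous polynomial in $\theta$ of degree $m+1$ with nonnegative coefficients. Let $\hat P_n(w)$ be the relative frequency of $w$ in $X_0^n$, and let $\theta_n$ minimize $\max_{1\le|w|\le\ell}|Q_\theta(w)-\hat P_n(w)|$ over the compact set $\Theta$. With $m_n=\min(n+1,\lceil\ln^2(n+2)\rceil)$ and $v=X_{n-m_n+1}^n$, define
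$$
h_n^{(d,q,\ell)}=\frac{\sum_xg(x)Q_{\theta_n}(vx)}{\sum_xQ_{\theta_n}(vx)},\qquad\mbox{where }0/0=0.
$$

Let $X_n=\phi(H_n)$ be hidden Markov, with $d$ states, and write $P(w)=P(X_1^{|w|}=w)$. Take for $\mu$ the stationary distribution, and put $A_x(i,j)=P(H_1=j|H_0=i)1_{\{\phi(j)=x\}}$. This shows that for large $q$ the set
$$\Theta^*=\{\theta\in\Theta:Q_\theta(w)=P(w)\mbox{ for all }w\}$$
is not empty. Fix such a $q$. By Hilbert's basis theorem there is an $\ell$ such that $\Theta^*$ is the zero set in $\Theta$ of
$$F(\theta)=\max_{1\le|w|\le\ell}|Q_\theta(w)-P(w)|.$$

We use \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR98}: if $F'$ and $F$ are continuous semialgebraic functions on a compact semialgebraic set, and $F'$ vanishes wherever $F$ does, then $|F'|\le C|F|^c$ for some $C,c>0$. It gives ${\rm dist}(\theta,\Theta^*)\le CF(\theta)^c$ on $\Theta$, in the maximum norm. By the choice of $\theta_n$ and the law of the iterated logarithm for finite irreducible Markov chains, almost surely
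$$F(\theta_n)\le2\max_{1\le|w|\le\ell}|\hat P_n(w)-P(w)|=O(n^{-1/3}).$$
So $\theta_n$ is within $O(n^{-c/3})$ of some $\theta_n^*\in\Theta^*$. Once this distance is below $1/q$, the two parameters have the same zero entries, and the ratios of their nonzero entries are $1+O(n^{-c/3})$. Since $Q_\theta(w)$ has nonnegative coefficients,
$$Q_{\theta_n}(w)=\big(1+O(m_nn^{-c/3})\big)P(w)$$
uniformly over all words of length $m_n+1$. It follows that
$$h_n^{(d,q,\ell)}-E(Y_{n+1}|X_{n-m_n+1}^n)\to0\quad\mbox{almost surely.}$$
Finally, $\sum_nE|p_n-E(Y_{n+1}|X_{n-m_n+1}^n)|<\infty$ by Lemma \ref{forget} in the Appendix. This proves Lemma \ref{hmm}.

\bigskip\noindent
{\sc Proof of Theorem \ref{main}.}
For each $k$ and each function $\varphi:\X^k\to\mathbb Q\cap[0,1]$, consider the scheme $\varphi(X_{n-k+1}^n)$, set to zero for $n<k-1$. If $G$ is continuous and $\delta>0$, then by uniform continuity some $\varphi$ satisfies $|G-\varphi(X_{-k+1}^0)|\le\delta$ almost surely. Shifting by $n$ and conditioning on $X_0^n$, we get $|p_n-\varphi(X_{n-k+1}^n)|\le\delta$ for all $n\ge k-1$.

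Apply Lemma \ref{merge} to these schemes together with those of Lemma \ref{hmm}. The resulting scheme $h$ satisfies $h_n-p_n\to0$ almost surely in both cases of (A). Applying Theorem \ref{transfer} to $h$ completes the proof of Theorem \ref{main}.

\section{A Counterexample}

Throughout this section $\X=\{0,1\}$ and $g(x)=x$. We fill in periodic patterns step by step, as in the construction of Toeplitz sequences \cite{JK69}, but leave most positions random. At each step a small deterministic part of the sequence misleads $g_n$ about many different random parts, each at its own value of $n$.

A {\it template} of period $L$ is an $L$-periodic map $T:\mathbb Z\to\{0,1,*\}$ such that for every $u$ not divisible by $L$ there is a $t$ with $\{T(t),T(t+u)\}=\{0,1\}$. By periodicity such a $t$ can be found in every interval of length $L$. Hence, however the stars are filled with bits, any $L$ consecutive symbols determine their position modulo $L$.

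Let $\alpha(T)$ be the density of the stars. The {\it time series of} $T$ is $T(t+\omega)$, $t\in\mathbb Z$, where $\omega$ is uniform modulo $L$ and the stars are replaced by independent fair bits.

\begin{lemma}\label{step}
Let $T$ be a template of period $L$ with at least four stars per period. Let $M\ge16$ be a power of two, and put $m=M^2$. By filling some stars of $T$ one can obtain a template $T'$, whose period $L'$ is a multiple of $L$, with
$$\alpha(T')\ge\alpha(T)-3/L-1/M$$
and with the following property. There are integers $L\le n_1<\dots<n_m\le L'/(2M)$ such that, for the time series of $T'$, the variable $\Delta=\min_{j\le m}\min(\tilde g_{n_j},1-\tilde g_{n_j})$ satisfies
$$E\big(\Delta\,1_{\{T'(1+\omega)=*\}}\big)\le4/M.$$
\end{lemma}
{\sc Proof} Call each interval $[iL,(i+1)L)$ a {\it block}. Select three stars, at the same places in every block, and call them the {\it clock}, the {\it tag} and the {\it marker}. The other $a\ge1$ stars of a block are its {\it data slots}. Choose a power of two $q$ with $2^q\ge qM^{m+1}$, and put
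$$
q_j=qM^{j-1},\qquad k_j=q_jL,\qquad d_j=q_ja,\qquad n_j=2^{10k_j}\qquad(1\le j\le m+1).
$$
Put also $d_0=0$. Note that every $q_j$ divides $2^q$.

\smallskip
{\it Frames.} A {\it frame} consists of $2^q$ consecutive blocks, numbered from $0$, and has length $\Lambda=2^qL$. The clocks of every frame spell the same cyclic de Bruijn sequence of order $q$, that is, a cyclic word of length $2^q$ containing each binary word of length $q$ exactly once. In a concatenation of frames, any $k_1$ consecutive symbols therefore determine their position modulo $\Lambda$. We use frames of types $0,1,\dots,m$.

In a frame of type $j\ge1$ the data slots remain stars. The tag of block $i$ is $1$ if $q_{j+1}$ divides $i$, and $0$ otherwise.

A frame of type $0$ has a parameter $v=(v_i)_{0\le i<d_m}\in\{0,1\}^{d_m}$. All its tags are $0$. Its data slots are numbered $u=0,1,\dots$ from the left, and slot $u$ contains $\sum_iv_i\binom ui$ modulo $2$. We shall use the following fact.
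\begin{quote}
$(**)$ If the $v_i$ with $i\ge d$ are fixed, then the contents of any $d$ consecutive data slots are a bijective function of $(v_i)_{i<d}$.
\end{quote}
To see this, suppose that $\sum_{i<d}v_i\binom ui$ vanishes modulo $2$ at $d$ consecutive points, and that $i$ is the largest index with $v_i=1$. The $i$-th difference of this function is identically $1$, yet it can be computed from $i+1\le d$ consecutive zeros. This contradiction proves $(**)$.

\smallskip
{\it Arrangement of the frames.} We define words $B_j$, which depend on the parameters $(v_i)_{i\ge d_j}$. Let $B_0$ be the frame of type $0$ with parameter $v$. For $1\le j\le m$ put
$$y_j=2^{d_j}\prod_{1\le i<j}(Mn_i),$$
which is a multiple of $M$. To form $C_j$, concatenate the words $B_{j-1}$ over all values of $(v_i)_{d_{j-1}\le i<d_j}$, and append $y_j/M$ frames of type $j$. Let $B_j$ consist of $Mn_j$ identical copies of $C_j$. By induction, $C_j$ contains $y_j$ frames of type $0$, among which all values of $(v_i)_{i<d_j}$ occur equally often. It also contains $y_j/M$ frames of each of the types $1,\dots,j$.

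Let $T'$ be the periodic repetition of $B_m$, with marker $1$ in the first block of $B_m$ and marker $0$ in all its other blocks. Then $T'$ is a template of period $L'=|B_m|\ge2Mn_m$: the symbols of $T$ take care of shifts not divisible by $L$, and the markers take care of the rest. The frames of type $0$ form a proportion $1/(M+1)$ of all frames, which gives the bound on $\alpha(T')$.

We also have
\begin{equation}\label{length}
|C_j|\le\Lambda\cdot(M+1)M^{j-1}\cdot2^{d_j}\cdot\prod_{i<j}n_i\le2^{4k_j},
\end{equation}
because each of the four factors is at most $2^{k_j}$. For the last one, use $10\sum_{i<j}k_i\le10k_j/(M-1)\le k_j$.

\smallskip
{\it Good stars.} A star of $T'$ lies in some block $i$ of a frame of some type $j\ge1$. This frame lies in a copy of $C_j$ within a word $B_j$. Call the star {\it good} if the residue of $i$ modulo $q_{j+1}$ exceeds $q_j$, and the copy of $C_j$ is not among the first $n_j$ copies in this $B_j$. The proportion of stars that are not good is at most
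$$(q_j+1)/q_{j+1}+1/M\le3/M.$$

Condition on a value of $\omega$ for which $1+\omega$ is a good star, of type $j$. Write $n=n_j$ and $k=k_j$, so that $K_n=k$ and $J_n=2^{5k}$. The word $w=X_{-k+1}^0$ lies in the same frame as $X_1$. It contains exactly $d_j$ consecutive data slots, and all its tags are $0$. The whole sample $X_{-n}^0$ lies in one word $B_j$ and misses the first copy of $C_j$ in it. So all markers in the sample are $0$, and its frames follow the pattern of $C_j$ periodically.

Because of the clocks, $w$ can occur in the sample only at the same place in one of the $\lfloor(n-k+1)/\Lambda\rfloor$ preceding frames. These frames comprise $r$ full periods of $C_j$ and less than one further period, where by (\ref{length})
$$r=\lfloor(n-k+1)/|C_j|\rfloor\ge2^{6k}-1\ge J_n.$$
We count the occurrences of $w$ according to the type of the frame.

In a frame of type $i$ with $1\le i<j$, the place in question contains $q_j\ge q_{i+1}$ consecutive tags. One of them is $1$, so $w$ does not occur there.

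In a frame of type $0$, by $(**)$, $w$ occurs for exactly one value of $(v_i)_{i<d_j}$. The other parameters are constant throughout $B_j$, so all these occurrences are followed by the same symbol. Their number is at least
$$A=r\,y_j2^{-d_j}\ge J_n.$$
In particular, $\tilde g_n$ does use the block length $k$.

There are at most $(r+1)y_j/M$ frames of type $j$, and $w$ occurs in each with probability $2^{-d_j}$. So the number $V$ of these occurrences has conditional mean at most $2A/M$.

Consequently $\Delta\le\min(\tilde g_n,1-\tilde g_n)\le V/A$, and $\Delta$ has conditional mean at most $2/M$. For stars that are not good we use $\Delta\le1/2$. Since $2/M+3/(2M)\le4/M$, Lemma \ref{step} is proved.

\bigskip\noindent
{\sc Proof of Theorem \ref{counter}.}
We may assume that $\delta<1/2$. Choose an integer $\nu$ with $2/\nu+8/\nu^2<\delta$, and put $L_1=\nu^2$. On one period let $T_1(t)=1$ for $0\le t<\nu$, let $T_1(t)=0$ for $t=\nu,2\nu,\dots,(\nu-1)\nu$, and let all other symbols be stars. This is a template. Indeed, by symmetry it suffices to consider $1\le u\le L_1/2$, and then $[u,u+\nu)$ contains one of the zeros. Moreover $\alpha(T_1)\ge1-2/\nu$.

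Obtain $T_{i+1}$ from $T_i$ by Lemma \ref{step}, using a power of two $M_i\ge L_i$. Write $\alpha_i=\alpha(T_i)$. Since $L_{i+1}\ge2L_i$ and $\alpha_i-\alpha_{i+1}\le4/L_i$, every $\alpha_i$ exceeds $1/2$, so the lemma can be applied at each step. The limit $\alpha_\infty$ satisfies
$$\alpha_i-\alpha_\infty\le8/L_i,\qquad\alpha_\infty>1-\delta.$$

Let $\omega=(\omega_i)$ have the Haar distribution on the inverse limit of the groups $\mathbb Z/L_i\mathbb Z$, and let $\{\zeta_t\}$ be independent fair bits, independent of $\omega$. Put $X_t=T_i(t+\omega_i)$ if this is a bit for some $i$, and $X_t=\zeta_t$ otherwise. This time series is a factor of the product of an ergodic odometer and a Bernoulli shift. It is therefore stationary and ergodic.

The event $\Omega_*=\{T_i(1+\omega_i)=*\mbox{ for all }i\}$ has probability $\alpha_\infty$. Since $X_{-L_i+1}^0$ determines $\omega_i$, this event is determined by $X_{-\infty}^0$. On it $X_1=\zeta_1$, and $\zeta_1$ is independent of $X_{-\infty}^0$. Hence $G=1/2$ on $\Omega_*$.

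Let $\Delta_i$ be the variable of Lemma \ref{step} at step $i$, now evaluated on $\{X_t\}$. It depends on at most $L_{i+1}/M_i$ coordinates. Realize the time series of $T_{i+1}$ with the same $\omega$ and $\zeta$. Each coordinate of it differs from that of $\{X_t\}$ with probability at most $8/L_{i+1}$. As $\Delta_i\le1/2$,
$$E(\Delta_i1_{\Omega_*})\le\frac4{M_i}+\frac12\cdot\frac8{M_i}=\frac8{M_i}.$$
This is summable, so $\Delta_i\to0$ almost surely on $\Omega_*$. The sample sizes in $\Delta_i$ are at least $L_i$, which tends to infinity. Therefore $\limsup|\tilde g_n-1/2|=1/2$ almost surely on $\Omega_*$, and Theorem \ref{counter} is proved.

\section{Appendix}

Exponential convergence of finite memory approximations to hidden Markov time series was proved by Travers \cite{Travers14} under a path-mergeability condition. We need a bound with no such condition. The argument through exterior squares is adapted from the work of Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP19} on quantum trajectories. Here it is applied to the space spanned by the laws of the future.

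\begin{lemma}\label{forget}
For every hidden Markov time series there are $C,c>0$ such that, for $1\le m\le n+1$,
$$E\,|p_n-E(Y_{n+1}|X_{n-m+1}^n)|\le Ce^{-cm}.$$
\end{lemma}
{\sc Proof} Let $P_i$ be the law of $X_1^\infty$ given $H_0=i$. The law of $X_1^\infty$ is $P=\sum_i\mu_iP_i$, where all $\mu_i>0$. Let ${\cal V}$ be the finite dimensional space of signed measures spanned by the $P_i$. Equip it with a Euclidean norm, which is necessarily equivalent to the total variation norm $\|\cdot\|_1$. Below, $C$ denotes constants depending only on the time series.

For a word $w$ and $\nu\in{\cal V}$ define $(\Phi_w\nu)(B)=\nu(wB)$, where $wB$ is the set of sequences in $B$ with $w$ prefixed. By the Markov property $\Phi_w$ maps ${\cal V}$ into itself, and clearly $\Phi_{ww'}=\Phi_{w'}\Phi_w$. Let $s_1(w)\ge s_2(w)$ be its two largest singular values, with $s_2=0$ if $\dim{\cal V}=1$. Since $P_i\le P/\mu_i$,
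\begin{equation}\label{sone}
s_1(w)\le CP(w).
\end{equation}
All sums over $w$ below are over the words of length $m$ with $P(w)>0$.

The operator $R_w\nu=(\nu(w)/P(w))\Phi_wP$ has rank one, so $s_2(w)\le\|\Phi_w-R_w\|$. With $\varphi_i=dP_i/dP$, martingale convergence gives
$$
\sum_ws_2(w)\le C\sum_i\sum_w\|(\Phi_w-R_w)P_i\|_1=C\sum_iE|\varphi_i-E(\varphi_i|X_1^m)|\to0.
$$
By (\ref{sone}) and the Cauchy--Schwarz inequality, $\gamma_m=\sum_w(s_1(w)s_2(w))^{1/2}$ tends to zero. Now $s_1(w)s_2(w)$ is the norm of the exterior square of $\Phi_w$. Hence $\gamma_{m+m'}\le\gamma_m\gamma_{m'}$, and it follows that
$$\sum_ws_2(w)\le\gamma_m\le Ce^{-cm}.$$

Consider the alternating bilinear form on ${\cal V}$ given by
$$D(\nu,\nu')=\int g(x_1)\,d\nu\int d\nu'-\int g(x_1)\,d\nu'\int d\nu.$$
Since it is alternating, $|D(\Phi_wP_i,\Phi_wP)|\le Cs_1(w)s_2(w)\le CP(w)s_2(w)$. Therefore
$$
E\,|E(Y_{m+1}|H_0,X_1^m)-E(Y_{m+1}|X_1^m)|=\sum_i\mu_i\sum_w\frac{|D(\Phi_wP_i,\Phi_wP)|}{P(w)}\le Ce^{-cm}.
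$$
By the Markov property, $E(Y_{m+1}|H_0,X_1^m)=E(Y_{m+1}|H_{-\infty}^0,X_1^m)$. Conditioning on $X_{m-n}^m$ and applying Jensen's inequality and stationarity proves Lemma \ref{forget}.

\medskip
The last lemma shows that a prescribed rate is needed in (F). The example was suggested by Cover's test for the irrationality of a mean \cite{Cover73}.

\begin{lemma}\label{sharp}
Let $\X=\{0,1\}$ and $g(x)=x$. There is a scheme $h$ with the following property. For every scheme $f$ satisfying {\rm(C)} for all i.i.d.\ time series, there is an i.i.d.\ time series for which, almost surely, $h_n-p_n\to0$ and $f_n\ne h_n$ infinitely often.
\end{lemma}
{\sc Proof} Let $\bar X_n$ be the mean of $X_0^n$, and let $q_n$ be the least denominator of a fraction within $(n+1)^{-1/3}$ of $\bar X_n$. Put $h_n=(1-1/q_n)\bar X_n$. Let $P_\theta$ be the i.i.d.\ law with mean $\theta\in(0,1)$.

If $\theta$ is irrational, then $q_n\to\infty$ and $h_n\to\theta$ almost surely. If $\theta$ is rational with least denominator $q$, then $h_n\to(1-1/q)\theta\ne\theta$ almost surely, and (C) gives $P_\theta(f_n=h_n)\to0$. Thus each of the open sets
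$$O_m=\{\theta:P_\theta(f_n=h_n)<2^{-m}\mbox{ for some }n\ge m\}$$
contains all the rationals in $(0,1)$. By Baire's theorem $\bigcap_mO_m$ contains an irrational $\theta$. For this $\theta$ the Borel--Cantelli lemma shows that $f_n\ne h_n$ infinitely often almost surely. This proves Lemma \ref{sharp}.

\end{document}
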